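\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}[remark]{Notation}
\newtheorem{observation}[remark]{Observation}

\begin{document}

\title{Planar polynomial differential systems with many\\
invariant algebraic curves of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar polynomial differential system whose foliation has degree
$d\ge1$ has at most $3d$ invariant lines. For invariant curves of
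degree $k$, the extactic comitant gives a bound of order $k^3d$. We
show that the true order is $d/k$. For fixed $k$ and arbitrary
singularities, the irreducible invariant curves of degree at most $k$
have total degree at most $(3+\sqrt3)d+O(\sqrt d)$, and there are
systems with $3d/k-O(1)$ such curves of degree $k$. For elementary
singularities we obtain the optimal coefficient $3$. In that case there
are at most $3d$ irreducible invariant curves of degree at most $d/2$.
This bound is attained, and in this range it replaces the quadratic
bound of Darboux and Jouanolou.
\end{abstract}

\section{Introduction}

This article concerns planar differential systems
\begin{equation}\label{sys}
(S)\qquad \frac{dx}{dt}=p(x,y),\qquad \frac{dy}{dt}=q(x,y),
\end{equation}
where $p,q$ are coprime polynomials with real or complex coefficients.
Put $m=\max(\deg p,\deg q)$.

\begin{definition}
A curve $f=0$, with $f\in\C[x,y]$ non-constant, is invariant for $(S)$
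if $f$ divides $pf_x+qf_y$. The quotient is called the cofactor of $f$.
\end{definition}

The system extends to a foliation $\F$ of $\PP_2(\C)$ with finitely many
singular points. It is given by a homogeneous vector field $V$ on $\C^3$
whose degree $d$ is called the degree of $\F$. One has $d=m$ if the line
at infinity is invariant and $d=m-1$ otherwise. We work with $\F$, so
that all curves are complex and projective.

By the theorem of Darboux \cite{Darb}, completed by Jouanolou
\cite{Jou}, a system with $m(m+1)/2+2$ irreducible invariant affine
curves has a rational first integral. A reduced invariant curve has
degree at most $d+2$ if it is nodal \cite{CL} or contains no dicritical
singular point \cite{Car}. Without such hypotheses much larger
configurations occur. The maximum number of invariant lines is $3d$
(cf.\ \cite{AGL,Per}), because their equations divide a comitant of
degree $3d$. For curves of higher degree there is the following
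extension (see also \cite{CLP}).

\begin{proposition}[Pereira \cite{Per}]\label{pr:ext}
Let $h=(k+1)(k+2)/2$. If $\F$ has no rational first integral of degree
at most $k$, then the degrees of its irreducible invariant curves of
degree at most $k$ add up to at most $kh+(d-1)h(h-1)/2$.
\end{proposition}

The hypothesis holds whenever $d\ge2k-1$. Indeed, if $f/g$ is a first
integral of degree at most $k$, then $g\,df-f\,dg$ defines $\F$ and
$d\le2k-2$.

\begin{notation}
For $d\ge2k-1$ we denote by $M_k(d)$ the largest number of irreducible
invariant curves of degree $k$ of a foliation of degree $d$.
\end{notation}

To our knowledge Proposition \ref{pr:ext} is the best general bound
available for fixed $k$ and large $d$. It allows about $15d/2$ conics,
$15d$ cubics, and in general about $(k+1)(k+2)(k+3)d/8$ curves of degree
$k$.

\begin{definition}
A singular point of $\F$ is elementary if the linear part of a local
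vector field generating $\F$ has a non-zero eigenvalue.
\end{definition}

We address two problems.

I) Find the order of magnitude of $M_k(d)$ for large $d$, with no
assumption on the singularities.

II) For elementary singularities, find a sharp inequality which extends
the bound $3d$ from lines to arbitrary invariant curves.

Both are answered in Theorem \ref{th:main}. The order in I) is $d/k$, so
that the coefficient of $d$ in Proposition \ref{pr:ext} is too large by
a factor of order $k^4$. The inequality in II) is
$\sum\delta_i(d+2-2\delta_i)\le3d^2$, where the $\delta_i$ are the
degrees of the curves. Two questions are not settled here. For arbitrary
singularities we only place the best constant between $3$ and
$3+\sqrt3$. We also do not improve the Darboux--Jouanolou bound when
both the degrees and the genera of the curves are unrestricted.

For quadratic systems, Schlomiuk and Vulpe \cite{SV}
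encode a configuration of invariant lines by a
divisor and by the zero-cycle of the singular points lying on it, and
they control it through the quotient of a comitant by the equations of
the lines. A conic does not divide that comitant. We show that the
numerical consequence of the division nevertheless survives for curves
of any degree. The degree of the quotient is replaced by the
self-intersection of a divisor $G$, which can be computed from the same
two pieces of data.

The sign of $G^2$ comes from the Bogomolov--Sommese theorem, a standard
tool for invariant curves (cf.\ \cite{Bru,BM}). The expression
$(d-4)\delta-4(g-1)$ which appears below goes back to Poincar\'e's study
of the generic level curve of a rational first integral \cite{Poi}.
Lemma \ref{lm:pencil} is an analogue for curves of Deza's theorem on set
systems with constant intersection size \cite{Deza}.

\section{Divisors associated to configurations of invariant curves}

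We refer to \cite[Ch.~2]{Bru} for the basic formulas on foliated
surfaces. Throughout, $\F$ has degree $d\ge1$.

\begin{notation}
Let $C_1,\dots,C_N$ be distinct irreducible invariant curves, of degrees
$\delta_i$ and geometric genera $g_i$. We put
\[
D=\sum C_i,\qquad n=\sum\delta_i,\qquad \gamma=\sum(g_i-1).
\]
\end{notation}

We construct surfaces $Y_j$ with reduced invariant curves $B_j$,
starting from $(Y_0,B_0)=(\PP_2(\C),D)$. If $B_j$ has a singular point
$w$ which is not an ordinary node, we blow up $w$. The curve $B_{j+1}$
is the strict transform of $B_j$, to which the new exceptional curve is
added if and only if it is invariant. Since $B_j$ is contained in the
total transform of $D$, the process stops, by embedded resolution. We
obtain a surface $Y$ with a nodal invariant curve $B$. We write
$\widetilde D\subset B$ for the strict transform of $D$, and we keep the
name $\F$ for the induced foliation, with isolated singularities.

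\begin{notation}
Let $\W$ be the set of centres of the blow-ups. For $w\in\W$, on the
surface where $w$ is blown up, we denote by
\begin{itemize}\itemsep0pt
\item $m_w$ the multiplicity at $w$ of the strict transform of $D$;
\item $b_w$ the multiplicity at $w$ of $B_j$;
\item $\varepsilon_w$ the number $1$ if the new exceptional curve is
invariant, and $0$ otherwise;
\item $l_w$ the order of vanishing along this curve of the pull-back of
a local $1$-form generating $\F$.
\end{itemize}
We put $r_w=l_w-2$, \ $\W_1=\{w: l_w=1\}$ and $\W_2=\{w:l_w\ge2\}$.
\end{notation}

At most two exceptional curves pass through $w$, so
$2\le b_w\le m_w+2$. Being singular on an invariant curve, $w$ is a
singular point of $\F$, of some algebraic multiplicity $\nu_w\ge1$, and
$l_w=\nu_w+1-\varepsilon_w$. Hence $\W=\W_1\cup\W_2$, and
$\varepsilon_w=1$ on $\W_1$.

Let $H$ be the pull-back to $Y$ of a line and let $E_w$ be the total
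transform of the exceptional curve of $w$. These classes are orthogonal,
with $H^2=1$ and $E_w^2=-1$. For the canonical class of $Y$, the curve
$B$, and the conormal and canonical classes of $\F$ we have
\begin{equation}\label{classes}
\begin{aligned}
K_Y&=-3H+\sum E_w, & B&=nH-\sum(b_w-\varepsilon_w)E_w,\\
N^*&=-(d+2)H+\sum l_wE_w,\quad &
K_\F&=K_Y-N^*=(d-1)H-\sum(l_w-1)E_w .
\end{aligned}
\end{equation}
The zero-cycle of singular points of $\F$ on $Y$, counted with Milnor
numbers, has degree
\begin{equation}\label{milnor}
\mu=c_2(Y)-K_\F\cdot N^*=d^2+d+1-\sum_{w\in\W}(l_w^2-l_w-1).
\end{equation}

Let $\Gamma$ be a component of $B$, of geometric genus $g$. The local
generators of $\F$ restrict to vector fields on the normalization of
$\Gamma$, with a total number of zeros
\begin{equation}\label{zeros}
Z(\Gamma)=K_\F\cdot\Gamma+2-2g .
\end{equation}
Each branch of $\Gamma$ at a node of $B$ carries at least one of these
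zeros.

\begin{notation}
Let $z(\Gamma)\ge0$ be $Z(\Gamma)$ minus the number of branches of
$\Gamma$ at nodes of $B$. Let $z_D$ and $z_E$ be the sums of $z(\Gamma)$
over the components of $\widetilde D$ and over the exceptional
components of $B$ respectively, and put $z=z_D+z_E$. Let $t_j$ be the
number of nodes of $B$ with exactly $j$ exceptional branches, and put
$t=t_0+t_1+t_2$.
\end{notation}

\begin{lemma}\label{lm:mu}
We have $\mu\ge t+z$.
\end{lemma}

\begin{proof}
Let $I$ denote the local intersection number. At a smooth point of
$B=\{y=0\}$ the foliation is generated by $a\,\partial_x+yb\,\partial_y$.
The Milnor number is at least $I(a,y)$, which is the contribution of the
point to $z$. At a node $xy=0$ it is generated by
$xa\,\partial_x+yb\,\partial_y$. The Milnor number is at least
$1+I(a,y)+I(x,b)$, which is the contribution of the point to $t+z$.
\end{proof}

\begin{notation}\label{not:sums}
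We put
\[
\sigma=\sum_{\W_2}r_w,\qquad \rho=\sum_{\W_2}r_w^2,\qquad
\Pi=\sum_{\W_2}r_wm_w,\qquad \beta=\sum_{\W_1}(b_w-2),
\]
\[
X=(d-1)n-2\gamma-\Pi,\qquad T=d^2+d+1-\rho-3\sigma .
\]
\end{notation}

Sum \eqref{zeros} over the components of $\widetilde D$, and use
$l^2-l-1=r^2+3r+1$ in \eqref{milnor}. This gives
\begin{equation}\label{XT}
X=\sum_{\W_2}m_w+2t_0+t_1+z_D,\qquad T=\#\W_2-\#\W_1+\mu .
\end{equation}
The adjunction formula for the nodal curve $\widetilde D$ gives
\begin{equation}\label{adj}
\sum_{w\in\W}m_w(m_w-1)+2t_0=n^2-3n-2\gamma .
\end{equation}

\begin{lemma}\label{lm:branches}
The number of branches of $D$ centred at singular points of $\F$ in
$\PP_2(\C)$ is at most $X$.
\end{lemma}

\begin{proof}
A branch through a point of $\W_2$ contributes at least $1$ to
$\sum_{\W_2}m_w$. Any other branch under consideration either passes
through no centre, or has its last centre in $\W_1$ and so meets an
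invariant exceptional curve on $Y$. In both cases its strict transform
is centred at a singular point of $\F$. It therefore contributes at
least $1$ to $\sum_{\Gamma\subset\widetilde D}Z(\Gamma)=2t_0+t_1+z_D$.
\end{proof}

\begin{lemma}\label{lm:trees}
We have $4\beta+4\sigma+2t_1+6z_E+6t_2\ge6\,\#\W_1$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a connected component of the union of the
exceptional components of $B$. It is a tree. If it consists of $e$
curves, it contributes $e-1$ to $t_2$ and at most $e$ to $\#\W_1$. We
thus have to find a surplus of $6$ for each $\mathcal T$. This is
immediate if one of its centres lies in $\W_2$, or if $\mathcal T$
contributes to $z_E$. Assume that neither happens.

We claim that $\mathcal T$ meets $\widetilde D$. Otherwise the only
singular points on $\mathcal T$ are its own nodes, and both eigenvalues
at each of them are non-zero. The two Camacho--Sad indices at a node are
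then reciprocal. As $\mathcal T$ is a tree, there are non-zero numbers
$a_\Gamma$ such that the index of $\Gamma$ at $\Gamma\cap\Gamma'$ is
$-a_{\Gamma'}/a_\Gamma$. The indices along $\Gamma$ add up to $\Gamma^2$
\cite{CS}. Hence $\sum a_\Gamma\Gamma$ is orthogonal to every component
of $\mathcal T$. This is impossible, since the intersection matrix of
$\mathcal T$ is negative definite.

So $\mathcal T$ contributes at least $2$ to $2t_1$. Let $w$ be the centre
of a component of $\mathcal T$ which meets $\widetilde D$. If $b_w\ge3$,
the term $4\beta$ supplies the remaining $4$.

Suppose that $b_w=2$. Then $w$ is a double point of $B_j$ with a single
tangent. The strict transform $B'$ of $B_j$ meets the new invariant
curve $E$ at one point $w'$, with intersection number $2$. So $w'$ is a
centre; let $E'$ be its exceptional curve. The curves $B'$ and $E$ are
never separated, by the choice of $w$. Hence $B'$ is smooth at $w'$, and
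after the blow-up of $w'$ the curves $B'$, $E$, $E'$ meet pairwise
transversally at one point $w''$. If $E'$ were invariant, $w''$ would be
blown up and $B'$, $E$ would be separated. Thus $\varepsilon_{w'}=0$.

If $l_{w'}=2$, then $w'$ is a radial point and $\F$ has no singularity on
$E'$. But two invariant branches pass through $w''$. Therefore
$r_{w'}\ge1$. Since $w'$ determines $w$, and hence $\mathcal T$, the term
$4\sigma$ supplies the remaining $4$.
\end{proof}

\section{The main inequalities associated to configurations of invariant
curves}

\begin{definition}
We associate to the configuration $D$ the divisor class
\[
G=N^*+B=K_Y+B-K_\F .
\]
\end{definition}

\begin{theorem}[Bogomolov--Sommese, {\cite[Cor.~6.9]{EV}}]\label{th:BS}
Let $B$ be a reduced normal crossing divisor on a complex projective
manifold $Y$. A line bundle admitting a non-zero morphism to
$\Omega_Y^1(\log B)$ has Kodaira--Iitaka dimension at most $1$.
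\end{theorem}

Nodal components of $B$ are allowed here. One can blow up their nodes,
and logarithmic forms pull back to logarithmic forms.

\begin{lemma}\label{lm:first}
If $n>d+2$, then
\begin{equation}\label{first}
(d-4)n-4\gamma+\beta+3\rho+6\sigma-\Pi\le3d^2 .
\end{equation}
\end{lemma}

\begin{proof}
At a smooth point $y=0$ of $B$ the foliation is defined by a form
$ya\,dx+b\,dy$, and at a node $xy=0$ by a form $ya\,dx+xb\,dy$. After
division by the equation of $B$ these forms are logarithmic. Hence
$\mathcal O_Y(G)\subset\Omega^1_Y(\log B)$. We have $G\cdot H=n-d-2>0$,
so if $G^2$ were positive, $G$ would be big by Riemann--Roch. By Theorem
\ref{th:BS} we conclude that $G^2\le0$.

We now compute $G^2$. Put $e=\sum\varepsilon_w$. Adjunction and
\eqref{zeros} give
\[
(K_Y+B)\cdot B=2\gamma-2e+2t,\qquad K_\F\cdot B=2\gamma-2e+2t+z,
\]
so that $G\cdot B=-z$. Let $\Theta=K_Y+K_\F=(d-4)H-\sum r_wE_w$. Then
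$N^*=\Theta-2K_\F$, and
\[
G^2=G\cdot B+B\cdot N^*+(N^*)^2=B\cdot\Theta-4\gamma+4e-4t-3z+(N^*)^2 .
\]
By \eqref{classes} and \eqref{milnor},
\[
B\cdot\Theta=(d-4)n-\sum r_w(b_w-\varepsilon_w),\qquad
(N^*)^2=4\mu-3d^2+\sum r_w(3r_w+8).
\]
Therefore
\begin{equation}\label{G2}
G^2=(d-4)n-4\gamma-3d^2+(4\mu-4t-3z)
+\sum_{w\in\W}\big[r_w(3r_w+8-b_w+\varepsilon_w)+4\varepsilon_w\big].
\end{equation}
The term $4\mu-4t-3z$ is non-negative by Lemma \ref{lm:mu}. For
$w\in\W_1$ we have $r_w=-1$ and $\varepsilon_w=1$, and the square bracket
equals $b_w-2$. For $w\in\W_2$ it is at least $r_w(3r_w+6-m_w)$, because
$b_w\le m_w+2$. This proves \eqref{first}.
\end{proof}

\begin{observation}
Suppose that $D$ consists of lines and that $l_w\le2$ for all $w$. Then
$\gamma=-n$, and \eqref{first} gives $d(3d-n)\ge0$. The factor $3d-n$ is
the degree of the quotient of the inflection comitant by the equations
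of the lines. For quadratic systems this comitant is $Z\mathcal E_1$ in
the notation of \cite{SV}.
\end{observation}

The next lemma controls the term $\Pi$, which comes from degenerate
singularities. It shows that the curves of a large configuration pass,
on average, through few singular points.

\begin{lemma}\label{lm:second}
Put $c_0=3+\sqrt3$ and $c=n/d$. If all $\delta_i\le k$ and $c>c_0$, then
\[
X\le kn\Big(1+\frac{17}{c-c_0}\Big).
\]
\end{lemma}

\begin{proof}
We have $n>d+2$. In terms of $X$ and $T$, inequality \eqref{first}
implies
\begin{equation}\label{XleT}
X+\beta\le3(T+\sigma)+3n+2\gamma .
\end{equation}
For $w\in\W_2$ we have $(m_w-cr_w-2)(m_w-cr_w-3)\ge-r_w$. Indeed, the
left side is always at least $-1/4$, and for $r_w=0$ it is a product of
consecutive integers. Expanding and summing over $\W_2$, we get
\[
\sum_{\W_2}m_w(m_w-1)\ge
4\sum_{\W_2}m_w+2c\Pi-c^2\rho-(5c+1)\sigma-6\,\#\W_2 .
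\]
By Lemmas \ref{lm:mu} and \ref{lm:trees},
\[
2t_0+4\beta+4\sigma\ge4(2t_0+t_1+z_D)-6(\mu-\#\W_1).
\]
We add these two inequalities and use \eqref{XT} and \eqref{adj}:
\[
n^2-3n-2\gamma+4\beta\ge4X+2c\Pi-c^2\rho-(5c+5)\sigma-6T .
\]
Substitute $\Pi=(d-1)n-2\gamma-X$ and $\rho=d^2+d+1-3\sigma-T$. As
$cd=n$, the terms in $n^2$ cancel, and we are left with
\[
(c^2-6)T+(3c^2-5c-5)\sigma\le(2c-4)X+4\beta+3(c-1)n+(4c-2)\gamma+c^2 .
\]
Since $4\le2c-4$, we may apply \eqref{XleT} to obtain
\[
(c^2-6c+6)T+(3c^2-11c+7)\sigma\le(9c-15)n+(8c-10)\gamma+c^2 .
\]
Now $2\gamma\le\sum\delta_i(\delta_i-3)\le(k-3)n$ and $c^2\le cn$, so the
right side is at most $4ckn$. Moreover
\[
3c^2-11c+7\ge c^2-6c+6=(c-c_0)(c-3+\sqrt3)>0 .
\]
Using \eqref{XleT} once more, we find
\[
X\le kn+3(T+\sigma)\le kn+\frac{12c}{c-3+\sqrt3}\cdot\frac{kn}{c-c_0}.
\]
For $c\ge c_0$ the first fraction is at most $6+6\sqrt3<17$.
\end{proof}

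It remains to show that curves through few singular points belong, with
few exceptions, to one pencil.

\begin{lemma}\label{lm:pencil}
Let $d\ge2k-1$ and $\xi\ge1$. Let $C_1,\dots,C_M$ be distinct irreducible
invariant curves of degrees $\delta_i\le k$, each with at most $\xi$
branches centred at singular points of $\F$. Then
$\sum\delta_i\le d+13k^9\xi^2$.
\end{lemma}

\begin{proof}
Put $J=k^2\xi$ and $P=4k^4J$. If $M\le3JP+k$, then
$\sum\delta_i\le kM\le13k^5J^2$, as required. So assume that $M>3JP+k$.

\textbf{1)} Let $Q$ be the finite set of points, proper or infinitely
near, which lie on at least two of the curves. Let $m_{iw}$ be the
multiplicity of $C_i$ at $w\in Q$. A branch of $C_i$ through a point of
$Q$ is centred at a singular point of $\F$. The last point of $Q$ on this
branch lies on some other curve $C_j$, and so do all the preceding ones.
By Noether's formula and B\'ezout's theorem, the multiplicities of the
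branch at these points add up to at most $k^2$. Hence
\[
\sum_{w\in Q}m_{iw}\le J .
\]
Consider the vectors $u_i=(m_{iw}/\delta_i)_{w\in Q}\in\R^Q$. The same two
results give $\langle u_i,u_j\rangle=1$ for $i\ne j$. The genus formula
gives $\sum_wm_{iw}(m_{iw}-1)\le\delta_i^2$, so $|u_i|^2\le1+J$. Thus for
real numbers $a_i$ with sum zero,
\begin{equation}\label{var}
\Big|\sum a_iu_i\Big|^2=\sum a_i^2\big(|u_i|^2-1\big)\le J\sum a_i^2 .
\end{equation}

\textbf{2)} Fix $w\in Q$, and let $a_i$ be $u_{iw}$ minus its mean over
$i$. The $w$-coordinate of $\sum a_iu_i$ equals $\sum a_i^2$, so
\eqref{var} yields $\sum a_i^2\le J$. Hence $|a_i|<1/(2k^2)$ for all but
at most $P$ indices. Distinct fractions with denominators at most $k$
differ by at least $1/k^2$. It follows that there is a number $\kappa_w$
with $u_{iw}=\kappa_w$ for all but at most $P$ indices $i$.

Let $Q_0=\{w:\kappa_w\ne0\}$. A point of $Q_0$ lies on at least $M-P>M/2$
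curves, and a point of $Q\setminus Q_0$ lies on at most $P<M/2$ curves.
Therefore $\#Q_0\le2J$, and $Q_0$ contains the predecessors of each of its
points.

\textbf{3)} Call $C_i$ regular if $u_{iw}=\kappa_w$ for all $w\in Q_0$. At
most $2JP$ curves are not regular, so more than $JP+k$ are regular. A
given curve shares a point of $Q\setminus Q_0$ with at most $JP$ curves.
Hence some two regular curves share no such point, and their scalar
product gives $\sum\kappa_w^2=1$. Consequently, on the blow-up of $Q_0$
the strict transforms of the regular curves are pairwise disjoint.

Choose two regular curves $f=0$ and $g=0$ of the same degree. They have
equal multiplicities at the points of $Q_0$, so the divisor of $f/g$ on
the blow-up is the difference of their strict transforms. On any other
regular curve $C_i$ the function $f/g$ therefore has no zeros or poles,
and equals a constant $\lambda_i\ne0$.

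\textbf{4)} Write $V(f)=K_ff$ and $V(g)=K_gg$, with homogeneous cofactors
of degree $d-1$. Since $f-\lambda_ig$ vanishes on the invariant curve
$C_i$, so does $V(f-\lambda_ig)$. Hence $K_f-K_g$ vanishes on $C_i$. This
polynomial is not zero, because $d\ge2k-1$ prevents $f/g$ from being a
first integral. The regular curves thus have total degree at most
$d-1+2k$, and
\[
\sum\delta_i\le d-1+2k+2kJP\le d+13k^5J^2 .\qedhere
\]
\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{th:main}
Let $C_1,\dots,C_N$ be distinct irreducible invariant curves of a
foliation $\F$ of degree $d\ge1$ on $\PP_2(\C)$, of degrees $\delta_i$ and
geometric genera $g_i$.

\smallskip
(i) If all $\delta_i\le k$ and $d\ge2k-1$, then
\[
\sum_{i=1}^N\delta_i\le(3+\sqrt3)\,d+c_k\sqrt d,
\]
where $c_k$ depends only on $k$. One may take $c_k=34000\,k^{13}$.

\smallskip
(ii) If the singular points of $\F$ lying on the curves are elementary,
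then
\begin{equation}\label{sharp}
\sum_{i=1}^N\delta_i\,(d+2-2\delta_i)\le3d^2 .
\end{equation}
Moreover, at most $3d$ of the curves satisfy
$4g_i\le(d-4)(\delta_i-1)$. This condition holds for every curve of
degree at most $d/2$, and, if $d\ge4$, for every rational curve. Both
bounds are attained for every $d\ge2$.

\smallskip
(iii) For all $k\ge1$ and $e\ge2$ there is a foliation of degree
$d=k(e+2)-2$ which has $3e=3(d+2)/k-6$ smooth invariant curves of degree
$k$, and whose singular points on these curves are all elementary.
\end{theorem}

\begin{corollary}\label{cor}
For every $k\ge1$ we have
\[
\frac3k\le\limsup_{d\to\infty}\frac{M_k(d)}{d}\le\frac{3+\sqrt3}{k}.
\]
If only curves passing through no non-elementary singular point are
counted, this upper limit equals $3/k$. Furthermore, for $d$ large in
terms of $k$, every foliation of degree $d$ has fewer than $4d$
irreducible invariant curves of degree at most $k$.
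\end{corollary}

Table 1 compares the coefficients of $d$ in the upper bounds for the
number of irreducible invariant curves of degree $k$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\multicolumn{4}{r}{\bf Table 1}\\
\hline
Degree & Proposition \ref{pr:ext} & Arbitrary singularities &
Elementary singularities (optimal)\\
\hline\hline
$2$ & $7.5$ & $2.37$ & $3/2$\\ \hline
$3$ & $15$ & $1.58$ & $1$\\ \hline
$4$ & $26.25$ & $1.19$ & $3/4$\\ \hline
$k$ & $(k+1)(k+2)(k+3)/8$ & $(3+\sqrt3)/k$ & $3/k$\\ \hline
\end{tabular}
\end{center}

\noindent{\it Proof of the Main Theorem.} We treat the three statements
in turn.

\subsection{Systems with arbitrary singularities}

Put $\Delta=n-c_0d$. We may assume that $\Delta>0$. Let
$\Lambda=1+17d/\Delta$, and let $x_i$ be the number of branches of $C_i$
centred at singular points of $\F$. Lemmas \ref{lm:branches} and
\ref{lm:second} give
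\[
\sum x_i\le X\le k\Lambda n .
\]
Hence the curves with $x_i\le2k\Lambda\delta_i$ have total degree at least
$n/2$. We apply Lemma \ref{lm:pencil} to them, with $\xi=2k^2\Lambda$, and
obtain
\[
\Delta+2d\le n-2d\le104\,k^{13}\Lambda^2 .
\]

\textbf{1)} If $\Delta\ge d$, then $\Lambda\le18$ and
$\Delta\le104\cdot324\,k^{13}\le c_k$.

\textbf{2)} If $\Delta<d$, then $\Lambda\le18d/\Delta$. So
$2d\Delta^2\le c_kd^2$ and $\Delta\le\sqrt{c_kd}$.

In both cases $\Delta\le c_k\sqrt d$, which proves (i).

\subsection{Systems with elementary singularities}

Consider an elementary point with eigenvalues $\lambda_1,\lambda_2$. If it
is radial, its blow-up has no singular points on the exceptional curve.
Otherwise the new singular points have eigenvalues
$(\lambda_1,\lambda_2-\lambda_1)$ or $(\lambda_2,\lambda_1-\lambda_2)$, and
are again elementary. Under the hypothesis of (ii) we thus have $\nu_w=1$
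and $l_w\le2$ at every centre, so $\sigma=\rho=\Pi=0$.

\textbf{1)} Assume $n>d+2$. Lemma \ref{lm:first} gives
\begin{equation}\label{genus}
\sum_{i=1}^N\big[(d-4)\delta_i+4-4g_i\big]\le3d^2 .
\end{equation}
Since $2g_i\le(\delta_i-1)(\delta_i-2)$, this implies \eqref{sharp}. If
every curve satisfies $4g_i\le(d-4)(\delta_i-1)$, then every term of
\eqref{genus} is at least $d$, and so $N\le3d$.

\textbf{2)} Assume $n\le d+2$. Then the left side of \eqref{sharp} is at
most $dn\le3d^2$, and $N\le d+2\le3d$.

The second assertion of (ii) follows by applying 1) and 2) to the
subfamily of curves which satisfy the condition. The condition is clear
for rational curves when $d\ge4$. For $\delta_i\le d/2$ it follows from
\[
4g_i\le2(\delta_i-1)(\delta_i-2)\le(d-4)(\delta_i-1).
\]

\subsection{Systems with many invariant curves of a given degree}

Consider the classical Fermat system
\begin{equation}\label{fermat}
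\dot x=x^e-x,\qquad \dot y=y^e-y\qquad(e\ge2).
\end{equation}
Its foliation has degree $e$. In homogeneous coordinates $[x:y:z]$ it has
the $3e$ invariant lines
\[
xyz\,(x^{e-1}-y^{e-1})(y^{e-1}-z^{e-1})(z^{e-1}-x^{e-1})=0 .
\]
It has $e^2+e+1$ distinct singular points, which are therefore
non-degenerate. For $e=d$ it attains both bounds in (ii).

Now change the projective coordinates so that the sides of the coordinate
triangle are not invariant and contain no singular point, and so that its
vertices lie on none of the $3e$ lines. Let $\Omega$ be a homogeneous
$1$-form defining the foliation, with coefficients of degree $e+1$, and
let $\psi[x:y:z]=[x^k:y^k:z^k]$.

The map $\psi$ is a local isomorphism off the triangle, and the sides are
not invariant. Hence $\psi^*\Omega$ vanishes along no curve. Its
coefficients have degree $k(e+2)-1$, so it defines a foliation of degree
$k(e+2)-2$. The $3e$ lines pull back to invariant curves
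$ax^k+by^k+cz^k=0$ with $abc\ne0$, and these are smooth.

Off the triangle, all singular points of the new foliation are
non-degenerate. Consider a point where one of the $3e$ curves meets a
side. At its image the restriction of $\Omega$ to the side does not
vanish, and $\psi$ restricted to the side is a local isomorphism there.
So the point is not singular. This proves (iii) and completes the proof
of Theorem \ref{th:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The two inequalities follow from (iii) and (i). In the elementary case
\eqref{sharp} allows at most
\[
\frac{3d^2}{k(d+2-2k)}=\frac{3d}{k}+6-\frac6k+\frac{12(k-1)^2}{k(d+2-2k)}
\]
curves of degree $k$. For the degrees in (iii) with $e\ge k$, this exceeds
the number $3e$ of curves constructed by less than $12$. Finally, at most
$3d$ invariant curves are lines, by Proposition \ref{pr:ext}. So (i) gives
\[
N\le\frac{3d+n}{2}\le\Big(3+\frac{\sqrt3}{2}\Big)d+\frac{c_k}{2}\sqrt d,
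\]
which is less than $4d$ for large $d$.
\end{proof}

\begin{remark}
The order $d/k$ is also reached by systems with no rational first integral
of any degree. Multiply the right side of the second equation of
\eqref{fermat} by an irrational number. The new system keeps $2e+1$
invariant lines. It has no rational first integral, since the ratio of its
eigenvalues at the origin is irrational. Its pull-back by $\psi$ has none
either, and has $2(d+2)/k-3$ smooth invariant curves of degree $k$.
\end{remark}

\end{document}
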